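\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*), ref=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{ubqconjecture}{The Ubiquity Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Wcal}{\mathcal{W}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\DeclareMathOperator{\RG}{RG}

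\title[Ubiquity of countable graphs]{Ubiquity of countable graphs with nowhere-linear end structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $G$ is \emph{$\preceq$-ubiquitous} if every graph with arbitrarily many disjoint $G$-minors has infinitely many. Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen proved this property for connected locally finite graphs with nowhere-linear end structure.

We determine how far local finiteness can be removed from their theorem. It suffices that $G$ is countable and that no one or two vertices separate it into infinitely many components. In particular, every countable $3$-connected graph with nowhere-linear end structure is $\preceq$-ubiquitous. We also weaken the hypothesis on the ends and allow $G$ to have several components. For connected graphs satisfying our hypothesis on the ends, the condition on small separators can be dropped if and only if Thomas' conjecture on the well-quasi-ordering of countable graphs holds. Likewise, all countable connected rayless graphs are $\preceq$-ubiquitous if and only if the finite graphs are better-quasi-ordered.
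\end{abstract}

\maketitle

\section{Introduction}

Write $\preceq$ for the minor relation and $\alpha G$ for the graph consisting of $\alpha$ disjoint copies of $G$. We call $G$ \emph{$\preceq$-ubiquitous} if $\aleph_0G\preceq\Gamma$ holds for each graph $\Gamma$ that satisfies $nG\preceq\Gamma$ for every $n\in\Nbb$. The first example was the ray, by a theorem of Halin~\cite{H65}. Andreae~\cite{A02} found an uncountable connected graph without this property and posed the following problem, which is still open (see~\cite{HH}).

\begin{ubqconjecture}
All connected locally finite graphs are $\preceq$-ubiquitous.
\end{ubqconjecture}

Extending work of Andreae~\cite{A13}, Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen~\cite{III} proved the conjecture for graphs of finite tree-width, and for graphs with finitely many ends, all of finite degree. Carmesin~\cite{C} showed that it fails for disconnected graphs.

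Our starting point is another result of Bowler et al. They call an end \emph{linear} if any finitely many disjoint rays in it, at least three, can be lined up so that deleting one of them leaves each earlier ray in a different end from each later ray. A graph without linear ends has \emph{nowhere-linear end structure}.

\begin{theorem}[Bowler et al., {\cite[Theorem 1.3]{II}}]\label{t:source}
If $G$ is connected, locally finite and has nowhere-linear end structure, then $G$ is $\preceq$-ubiquitous.
\end{theorem}

Much less is known when vertices may have infinite degree. In~\cite{II} ubiquity is established for the connected minors of the half-grid and for the $k$-fold dominated rays, and it is asked whether any countable graph fails to be $\preceq$-ubiquitous. For connected graphs this remains open.

In this paper we determine the role of local finiteness in Theorem~\ref{t:source}. Two disjoint rays $R_1,R_2$ of a graph can be \emph{swapped} if, given any finite vertex set $X$, we can follow both rays past their last vertices in $X$ and then continue them disjointly, avoiding $X$, so that the first ends in a tail of $R_2$ and the second in a tail of $R_1$. We call an end \emph{twisted} if it contains two rays that can be swapped, or if at least three vertices dominate it.

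Every non-linear end is twisted (Lemma~\ref{l:nonlinear}). The converse fails even for locally finite graphs. If we replace each vertex of a locally finite graph by two adjacent twins, then all ends become twisted, although those that had degree one are still linear.

Following~\cite{KP}, a finite vertex set $S$ is \emph{critical} in $G$ if infinitely many components of $G-S$ have neighbourhood exactly $S$. We call a critical set \emph{small} if it has one or two elements. Our first result is the following.

\begin{theorem}\label{t:main}
Let $G$ be a countable graph whose ends are all twisted and which has no small critical set. If the components of $G$ are well-quasi-ordered by $\preceq$, in particular if only finitely many of them are infinite, then $G$ is $\preceq$-ubiquitous.
\end{theorem}

Locally finite graphs have no small critical sets, so this weakens all three hypotheses of Theorem~\ref{t:source}. Nor do $3$-connected graphs have any, which gives the next two statements. The second includes the $k$-fold dominated rays for $k\geq3$.

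\begin{corollary}\label{c:3conn}
Every countable $3$-connected graph with nowhere-linear end structure is $\preceq$-ubiquitous.
\end{corollary}

\begin{corollary}\label{c:apex}
Every countable graph in which some three vertices are each adjacent to all other vertices is $\preceq$-ubiquitous.
\end{corollary}

Small critical sets need a different argument. Let $S$ be one, and let $C$ be a component of $G-S$ with neighbourhood $S$. The graph obtained from $G[C\cup S]$ by deleting any edge inside $S$ is a \emph{flap at $S$}. We call $C$ its \emph{interior} and the vertices of $S$ its \emph{roots}.

\begin{theorem}\label{t:flaps}
Let $G$ be a countable connected graph whose ends are all twisted. Suppose that some set $\Wcal$ of flaps of $G$ is well-quasi-ordered by rooted minors and contains all but finitely many of the flaps at each small critical set. Then $G$ is $\preceq$-ubiquitous.
\end{theorem}

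\begin{corollary}\label{c:flaps}
Let $k\in\Nbb$ and let $G$ be a countable connected graph whose ends are all twisted. If at each small critical set all but finitely many flaps are finite or have tree-width at most $k$, then $G$ is $\preceq$-ubiquitous.
\end{corollary}

One would like to assume nothing about the flaps. We show that this is equivalent to the conjecture of Thomas~\cite{T89} that the countable graphs are well-quasi-ordered by~$\preceq$.

\begin{theorem}\label{t:equiv}
The following statements are equivalent.
\begin{enumerate}
\item\label{e:wqo} The countable graphs are well-quasi-ordered by $\preceq$.
\item\label{e:conn} Every countable connected graph whose ends are all twisted is $\preceq$-ubiquitous.
\item\label{e:2conn} Every countable $2$-connected graph whose ends are all twisted is $\preceq$-ubiquitous.
\end{enumerate}
They are also equivalent when all three are restricted to rayless graphs.
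\end{theorem}

Georgakopoulos~\cite[Theorem 1.1]{G} proved that the countable rayless graphs are well-quasi-ordered if and only if the finite graphs are better-quasi-ordered, which is another long-standing open problem. Hence we obtain the following.

\begin{corollary}\label{c:bqo}
All countable connected rayless graphs are $\preceq$-ubiquitous if and only if the finite graphs are better-quasi-ordered by $\preceq$. The same holds with `$2$-connected' in place of `connected'.
\end{corollary}

In particular, the $3$ in Corollary~\ref{c:3conn} cannot be lowered without proving that the finite graphs are better-quasi-ordered. We do not settle either of these ordering problems. Nor do we settle the Ubiquity Conjecture, since our arguments do not apply to ends that are not twisted.

Section~\ref{s:prelim} fixes notation. In Section~\ref{s:spines} we recall the classification of thick ends from~\cite{II} and prove some lemmas on rerouting rays. In Section~\ref{s:deep} we deduce that most copies of $G$ can approach a given end of the host graph only through small critical sets. Sections~\ref{s:available} and~\ref{s:build} show how to rebuild such copies flap by flap. In Section~\ref{s:converse} we turn a failure of well-quasi-ordering into a graph that is not ubiquitous, and Section~\ref{s:main} derives the results stated above.

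\section{Preliminaries}\label{s:prelim}

Our terminology is that of~\cite{D}. For an end $\epsilon$ of $\Gamma$ and a finite set $X\subseteq V(\Gamma)$, we write $C(X,\epsilon)$ for the component of $\Gamma-X$ in which the $\epsilon$-rays have their tails. The end is \emph{thick} if it contains arbitrarily many disjoint rays. A vertex \emph{dominates} $\epsilon$ if it has a neighbour in every $C(X,\epsilon)$.

\begin{definition}[Models]
A \emph{model} of a graph $K$ in $\Gamma$ is a subgraph $M\subseteq\Gamma$ consisting of disjoint trees $M(v)$ for $v\in V(K)$, its \emph{branch sets}, and an edge $M(e)$ between $M(u)$ and $M(v)$ for each edge $e=uv$ of $K$. For $C\subseteq K$ we write $M(C)$ for the resulting model of $C$.

The \emph{hull} of a set of vertices in a tree is the smallest subtree containing it. A model is \emph{lean} if each $M(v)$ is the hull of the endvertices of the edges $M(e)$ in it, or a single vertex if $v$ is isolated.
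\end{definition}

Every model contains a lean one, and lean models of countable graphs are countable. When constructing models we only check that the branch sets are connected, as we can then pass to spanning trees.

\begin{definition}[Rooted minors]
A \emph{rooted graph} is a graph with a finite list of distinct vertices, its \emph{roots}. If $K$ and $K'$ have roots $r_1,\dots,r_s$ and $r'_1,\dots,r'_s$, then $K\preceq K'$ means that $K$ has a model $M$ in $K'$ with $r'_j\in M(r_j)$ for all $j$. The roots of the flaps at a critical set are listed in an arbitrary fixed order.
\end{definition}

A sequence $(K_i)$ is \emph{bad} if $K_i\not\preceq K_j$ whenever $i<j$, and a set is \emph{well-quasi-ordered} if it contains no infinite bad sequence. We use three standard properties of such a set. Every infinite sequence in it has an increasing subsequence, every decreasing sequence of down-closed subsets is eventually constant, and the set is a finite union of directed subsets.

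\begin{definition}[Convergence]
A vertex set or subgraph of $\Gamma$ \emph{reaches} the end $\epsilon$ if it meets every $C(X,\epsilon)$. Otherwise it is \emph{bounded}, the end being clear from the context. A sequence of vertices or subgraphs \emph{converges} to $\epsilon$ if each $C(X,\epsilon)$ contains all but finitely many of its terms.
\end{definition}

Finite unions of bounded sets are bounded. If $\Gamma$ is countable, then a set that reaches $\epsilon$ contains a sequence converging to $\epsilon$. A sequence of disjoint connected subgraphs converges to $\epsilon$ as soon as some choice of one vertex from each does.

\begin{proposition}[see {\cite[Chapter 8]{D}}]\label{p:basic}
Let $\Gamma$ be a countable graph.
\begin{enumerate}
\item\label{b:comb} If $\Gamma$ is connected and $U\subseteq V(\Gamma)$ is infinite, then $\Gamma$ contains a subdivided infinite star with its leaves in $U$, or a ray together with infinitely many disjoint paths from it to $U$.
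\item\label{b:dom} If infinitely many vertices dominate the same end, then $K_{\aleph_0}\preceq\Gamma$.
\item\label{b:dir} Let $X_1\subseteq X_2\subseteq\cdots$ be finite sets with union $V(\Gamma)$, and let $C_1\supseteq C_2\supseteq\cdots$ be such that $C_n$ is a component of $\Gamma-X_n$. Then there is an end $\epsilon$ with $C_n=C(X_n,\epsilon)$ for all $n$.
\end{enumerate}
\end{proposition}

For the rest of this section, $\Gamma$ is countable.

\begin{lemma}\label{l:comb}
Let $T\subseteq\Gamma$ contain no vertex dominating the end $\epsilon$, and let $u_1,u_2,\ldots$ be vertices of $T$.
\begin{enumerate}
\item If the $u_i$ have neighbours $z_i$ that converge to $\epsilon$, then the $u_i$ converge to $\epsilon$.
\item If $T$ is connected and the $u_i$ converge to $\epsilon$, then $T$ contains an $\epsilon$-ray together with disjoint paths from it to infinitely many $u_i$.
\end{enumerate}
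\end{lemma}

\begin{proof}
For (1), given $X$, almost all $u_i$ lie in $X\cup C(X,\epsilon)$. A vertex of $X$ that equals $u_i$ for infinitely many $i$ would dominate $\epsilon$. For (2), apply Proposition~\ref{p:basic}\ref{b:comb} to $T$. The centre of a star would dominate $\epsilon$, so we obtain a ray, and this is an $\epsilon$-ray because the paths converge to $\epsilon$.
\end{proof}

\begin{lemma}\label{l:hull}
Let $U\subseteq V(\Gamma)$ be bounded, and let a family of disjoint trees in $\Gamma$ be given. Then the union of the hulls of $U\cap V(T)$ in these trees $T$ is bounded.
\end{lemma}

\begin{proof}
Let $C(X,\epsilon)$ miss $U$. Every vertex of a hull that lies in $C(X,\epsilon)$ lies on a path in one of the trees between two vertices of $X$. There are only finitely many such paths.
\end{proof}

The next lemma is the concentration argument of~\cite[Lemma 5.4]{I}, in the form in which we need it.

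\begin{lemma}\label{l:conc}
For each $n\in\Nbb$ let $F_n$ be a set of $n$ disjoint connected subgraphs of $\Gamma$. Call a subgraph of $\Gamma$ \emph{rich} if the number of members of $F_n$ that it contains is unbounded in $n$. Then one of the following holds.
\begin{enumerate}
\item\label{k:crit} There are a finite set $X$, indices $n_1<n_2<\cdots$ and graphs $H_j\in F_{n_j}$ that lie in distinct components of $\Gamma-X$.
\item\label{k:end} There is an end $\epsilon$ such that every $C(X,\epsilon)$ is rich.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_j$ consist of the first $j$ vertices of $\Gamma$, and put $C_0=\Gamma$. If $C_{j-1}$ is rich, then so is $C_{j-1}-X_j$. If none of its components is rich, then no finite union of them is rich, and we can choose the graphs in~\ref{k:crit} one by one. Otherwise let $C_j$ be a rich component. If this goes on for ever, Proposition~\ref{p:basic}\ref{b:dir} gives~\ref{k:end}.
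\end{proof}

\section{Transition functions and spines}\label{s:spines}

Fix an end $\epsilon$ of a graph $\Gamma$. By a \emph{family} we mean a finite family of disjoint $\epsilon$-rays. The following notions come from~\cite{II}.

\begin{definition}[Ray graphs and transition functions]
The \emph{ray graph} $\RG(\Rcal)$ of a family $\Rcal$ has the rays of $\Rcal$ as its vertices. Two of them are adjacent if they are joined by infinitely many disjoint paths that avoid the other rays of $\Rcal$. We write $\RG_M(\Rcal)$ if the paths must lie in a subgraph $M$.

A \emph{rerouting of $\Rcal$ beyond} a finite set $X$ is a family $(R'\colon R\in\Rcal)$ such that $R$ and $R'$ have a common non-empty initial segment containing all vertices of $X$ on $R$ or $R'$. An injection $\sigma$ from $\Rcal$ to a family $\Scal$ is a \emph{transition function} if for every finite $X$ there is a rerouting of $\Rcal$ beyond $X$ in which each $R'$ shares a tail with $\sigma(R)$.
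\end{definition}

Inclusions are transition functions, and so are compositions of transition functions. Replacing rays by tails does not affect which maps are transition functions.

\begin{lemma}[{\cite[Lemmas 3.9 and 4.2]{II}}]\label{l:link}
\leavevmode
\begin{enumerate}
\item\label{w:link} If $|\Rcal|\leq|\Scal|$, then there is a transition function from $\Rcal$ to $\Scal$.
\item\label{w:pebble} Let $\Rcal\subseteq\Scal$. Place a pebble on each ray of $\Rcal$, and repeatedly slide a pebble along an edge of $\RG(\Scal)$ to an unoccupied ray. The map from the initial to the final positions is a transition function.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:nonlinear}
Every non-linear end is twisted.
\end{lemma}

\begin{proof}
By~\cite[Lemmas 3.2 and 3.5]{II}, such an end has a ray graph that is connected and is not a path. This graph has a cycle or a vertex of degree at least three, so two pebbles can be exchanged in it. By Lemma~\ref{l:link}\ref{w:pebble} the corresponding rays can be swapped.
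\end{proof}

The transition functions from a family to itself are permutations and are closed under composition, so they form a group. With Lemma~\ref{l:link}\ref{w:link} it follows that the inverse of any bijective transition function is a transition function.

\begin{definition}[Stable sets]
A finite set $X$ is \emph{stable} for $\Rcal$ if it meets each ray of $\Rcal$ in a non-empty initial segment, and $R\mapsto R'$ is a transition function for every rerouting of $\Rcal$ beyond $X$.
\end{definition}

\begin{lemma}\label{l:stable}
Every finite vertex set is contained in a set that is stable for $\Rcal$.
\end{lemma}

\begin{proof}
There are finitely many permutations of $\Rcal$. So for all sufficiently large $X$, every permutation realised by a rerouting beyond $X$ is a transition function. Choose such an $X$ that meets each ray in a non-empty initial segment. Let $\Rcal'$ be a rerouting beyond $X$, let $\rho$ be the map $R\mapsto R'$, and let $\tau$ be a transition function from $\Rcal'$ to $\Rcal$. Rerouting $\Rcal'$ according to $\tau$ shows that $\tau\rho$ is realised by a rerouting of $\Rcal$ beyond $X$. Hence $\tau\rho$ is a transition function, and so is $\rho=\tau^{-1}(\tau\rho)$.
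\end{proof}

We also need a version of the strong linking lemma~\cite[Lemma 4.4]{I} that avoids almost all of the given subgraphs instead of just one.

\begin{lemma}\label{l:avoid}
Let $X$ be stable for a family $\Rcal$ of $n$ rays. Let $H_1,\dots,H_m$, where $m\geq n$, be disjoint connected subgraphs of $C(X,\epsilon)$, each containing an $\epsilon$-ray. Then some rerouting of $\Rcal$ beyond $X$ meets at most $2n$ of the $H_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:link}\ref{w:link} there is a rerouting $(T_1,\dots,T_n)$ beyond $X$ such that $T_i$ has a tail $b_iT_i$ in $H_i$. Let $a_i$ be the last vertex of $T_i$ in $X$, and let $P_i=a_iT_ib_i$. For $j>n$ choose a finite connected graph $L_j\subseteq H_j$ that contains all vertices of $H_j$ on the paths $P_i$ and meets an $\epsilon$-ray of $H_j$. Let $b_j$ be the last vertex of this ray in $L_j$. Let $L$ be the union of all $P_i$ and $L_j$, and put $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_m\}$.

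We show by induction on $k\leq n$ that $L$ contains $k$ disjoint $A$--$B$ paths meeting at most $k$ of the $L_j$. Suppose we have them for some $k<n$. Since $L$ contains $n$ disjoint $A$--$B$ paths, there is an augmenting alternating walk from $A$ to $B$, as in the proof of Menger's theorem in~\cite[Section 3.3]{D}. If this walk enters an $L_j$ that our $k$ paths miss, stop it the first time it does so and continue inside that $L_j$ to $b_j$. The result is again an augmenting walk, and it meets at most one new $L_j$. Its union with the $k$ paths contains $k+1$ paths as required.

For $k=n$, extend the paths backwards by the initial segments in $X$ and forwards by the tails starting at the vertices $b_j$. This rerouting meets at most $n$ of the $H_j$ with $j>n$.
\end{proof}

The following statement collects what we need from the classification of thick ends by Bowler et al.~\cite[Lemmas 5.2, 7.1, 7.5, 7.6 and Corollaries 7.3, 7.9]{II}. Its two cases are their grid-like and half-grid-like ends.

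\begin{theorem}[\cite{II}]\label{t:spine}
Let $\epsilon$ be a thick end of a graph $\Gamma$ with $K_{\aleph_0}\not\preceq\Gamma$. Then there is an $N\geq3$, and for each family $\Fcal$ of at least $N+3$ rays an oriented subgraph of $\RG(\Fcal)$, its \emph{spine}, with the following properties.
\begin{enumerate}
\item Either each spine is a directed cycle forming the whole ray graph, or each spine is a directed path that misses at most $N$ rays and whose edges are bridges of the ray graph.
\item Say that a tuple of distinct rays is \emph{in order} in $\Fcal$ if they occur in this order on a directed path in the spine. Transition functions between such families map tuples in order to tuples in order.
\end{enumerate}
\end{theorem}

From here to the end of Section~\ref{s:build}, $\Gamma$ is countable and $\Gamma$, $\epsilon$ and $N$ are as in Theorem~\ref{t:spine}. Whenever we mention the spine of a family, the family is understood to have at least $N+3$ rays. Note that two rays on the spine are adjacent in the ray graph if and only if they are consecutive on the spine.

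Call a tuple of disjoint $\epsilon$-rays \emph{ordered} if its rays share tails with those of a tuple that is in order in some family. Subtuples of ordered tuples are ordered, and there are ordered tuples of every length.

\begin{lemma}\label{l:ordered}
If $(R_1,\dots,R_n)$ and $(S_1,\dots,S_n)$ are ordered, then $R_i\mapsto S_i$ is a transition function.
\end{lemma}

\begin{proof}
Map the two families witnessing this by transition functions into one family whose spine has more than $n$ rays. The images of the two tuples are in order there, so pebbles can be slid along the spine from the first image to the second. Now use Lemma~\ref{l:link}\ref{w:pebble} and the invertibility of bijective transition functions.
\end{proof}

\section{Deep subgraphs and twisted ends}\label{s:deep}

\begin{definition}[Deep subgraphs]
Let $d\geq1$. A ray is \emph{$d$-central} in a family if it is the middle vertex of a path on $2d+1$ vertices in the spine. A subgraph $M\subseteq\Gamma$ is \emph{$d$-deep} if every non-empty family $\Qcal$ of rays in $M$ can be extended, by rays disjoint from $M$, to a family in which all rays of $\Qcal$ are $d$-central.
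\end{definition}

\begin{lemma}\label{l:deep}
In any set of disjoint subgraphs of $\Gamma$, at most $N+2d+2$ are not $d$-deep.
\end{lemma}

\begin{proof}
Otherwise choose $N+2d+3$ of them that are not $d$-deep, and in each a family $\Qcal$ that witnesses this. In the union of these families at most $N+2d$ rays are not $d$-central. So one of the $\Qcal$ consists of $d$-central rays, a contradiction.
\end{proof}

The second part of the next lemma adapts the argument used in~\cite{II} for the $k$-fold dominated ray.

\begin{lemma}\label{l:notwist}
Let $M$ be $1$-deep and contain no vertex dominating $\epsilon$.
\begin{enumerate}
\item\label{n:swap} No two $\epsilon$-rays can be swapped in $M$.
\item\label{n:tripod} There are no disjoint connected subgraphs $T_1,T_2,T_3,Z_1,Z_2,\ldots$ of $M$ such that the $Z_i$ converge to $\epsilon$ and $M$ has an edge between each $Z_i$ and each $T_a$.
\end{enumerate}
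\end{lemma}

\begin{proof}
For~\ref{n:swap}, extend the two rays to a family as in the definition of $1$-deep. As the swapping takes place in $M$, exchanging these two rays and fixing all others is a transition function. It does not preserve the order on the spine, contrary to Theorem~\ref{t:spine}.

For~\ref{n:tripod}, apply Lemma~\ref{l:comb} to $T_1,T_2,T_3$ in turn, passing to a subsequence of $(Z_i)$ each time. We obtain $\epsilon$-rays $A_a\subseteq T_a$ and disjoint paths in $T_a$ from $A_a$ to neighbours of the $Z_i$ in $M$. So any two of the $A_a$ are joined in $M$ by infinitely many disjoint paths avoiding the third. In a family as in the definition of $1$-deep, they are three pairwise adjacent rays on the spine, which is impossible.
\end{proof}

\begin{lemma}\label{l:direction}
Let $K$ be a countable connected graph whose ends are all twisted, and let $M$ be a $1$-deep model of $K$ containing no vertex that dominates $\epsilon$. Let $e_1,e_2,\ldots$ be edges of $K$ such that the $M(e_i)$ converge to $\epsilon$. Then $K$ has a small critical set at which infinitely many flaps contain one of the $e_i$.
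\end{lemma}

\begin{proof}
Suppose first that for some finite set $Y$, infinitely many components $C$ of $K-Y$ contain an endvertex of some $e_i$. Infinitely many of them have the same neighbourhood $S$, which is non-empty as $K$ is connected. Their models $M(C)$ converge to $\epsilon$. Lemma~\ref{l:notwist}\ref{n:tripod}, applied to branch sets of vertices in $S$, gives $|S|\leq2$, and we are done.

Otherwise let $Y_n$ consist of the first $n$ vertices of $K$. We can choose components $C_n$ of $K-Y_n$ with $C_1\supseteq C_2\supseteq\cdots$, each containing endvertices of infinitely many $e_i$. By Proposition~\ref{p:basic}\ref{b:dir} they determine an end $\omega$ of $K$. Given a finite set $X\subseteq V(\Gamma)$, for large $n$ the connected graph $M(C_n)$ avoids $X$ and meets $C(X,\epsilon)$. Thus the $M(C_n)$ converge to $\epsilon$.

Suppose that three vertices dominate $\omega$. For large $n$, the graph $C_n$ avoids them and has a finite connected subgraph containing a neighbour of each. Infinitely many of these subgraphs are disjoint, and their models contradict Lemma~\ref{l:notwist}\ref{n:tripod}.

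So two $\omega$-rays can be swapped in $K$. Each ray $R$ of $K$ lifts to a ray of $M$ through the edges $M(e)$ with $e\in R$. Disjoint rays have disjoint lifts, and $\omega$-rays lift to $\epsilon$-rays. A finite subset of $V(\Gamma)$ meets only finitely many branch sets, so the lifts of our two rays can be swapped in $M$. This contradicts Lemma~\ref{l:notwist}\ref{n:swap}.
\end{proof}

\section{Available flaps}\label{s:available}

In this section and the next we assume in addition that no vertex dominates $\epsilon$. Then for each finite $X$ there is a finite $X'\supseteq X$ such that $C(X',\epsilon)$ has no neighbour in $X$. In particular, the neighbourhood of a bounded set is bounded.

Let $G$ and $\Wcal$ be as in Theorem~\ref{t:flaps}, with $G$ infinite. By a \emph{part} we mean $G$ itself or a flap of $G$ with one root. All ends of a part $K$ are twisted. Moreover, a flap of $K$ whose interior avoids the root of $K$ is a flap of $G$. So at each small critical set of $K$, almost all flaps belong to $\Wcal$.

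\begin{definition}[Available flaps]\label{d:available}
A flap $K\in\Wcal$ with set of roots $S$ is \emph{$d$-available} if there are a family $\Fcal$ and $d$-central rays $A_x\in\Fcal$ for $x\in S$, consecutive on the spine if $|S|=2$, such that every $C(X,\epsilon)$ contains a model $M$ of $K$ with the following properties:
\begin{itemize}
\item $M$ meets $A_x$, and does so only in $M(x)$, for each $x\in S$;
\item $M$ meets no other ray of $\Fcal$;
\item if $|S|=2$, then $M$ is bounded.
\end{itemize}
It is \emph{available} if it is $d$-available for every $d$.
\end{definition}

The $d$-available flaps form a down-closed subset of $\Wcal$, and these subsets decrease with $d$. Since $\Wcal$ is well-quasi-ordered, we can fix $d_0\geq1$ such that every $d_0$-available flap is available.

\begin{lemma}\label{l:near}
Let $M$ be a $d_0$-deep model of a part $K$. Let $K_1,K_2,\ldots$ be distinct flaps at a small critical set $S$ of $K$, with interiors $C_i$ such that the $M(C_i)$ converge to $\epsilon$.
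\begin{enumerate}
\item\label{r:rays} There are $\epsilon$-rays $A_x\subseteq M(x)$ for $x\in S$ and an infinite set $I$ such that each $M(x)$ contains disjoint paths $P_{i,x}$, for $i\in I$, from $A_x$ to a neighbour of $M(C_i)$ in $M$.
\item\label{r:avail} Some $K_i$ is available.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion~\ref{r:rays} follows from Lemma~\ref{l:comb}. For~\ref{r:avail} we pass to a subsequence, so that $I=\Nbb$, all $K_i$ lie in $\Wcal$, and $K_1\preceq K_2\preceq\cdots$. Extend the rays $A_x$, by rays disjoint from $M$, to a family $\Fcal$ in which they are $d_0$-central. If $S=\{x,y\}$, then the graphs $M(C_i)$ and the paths $P_{i,x},P_{i,y}$ make $A_x$ and $A_y$ adjacent in $\RG(\Fcal)$, so they are consecutive on the spine.

Let $X$ be a finite set. We shall find a model of some $K_i$ in $C(X,\epsilon)$ as in Definition~\ref{d:available}. It contains such a model of $K_1$, so $K_1$ is $d_0$-available and hence available. We may enlarge $X$, so assume that it is stable for $\Fcal$.

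Call the components of the forests $M(x)-X$, for $x\in S$, \emph{twigs}, and let $T_x$ be the twig containing $A_x-X$. Choose a finite $X'\supseteq X$ such that $C(X',\epsilon)$ has no neighbour in $X$. For large $i$ we have $M(C_i)\subseteq C(X',\epsilon)$. Then the neighbours of $M(C_i)$ in $M$ lie in twigs, and these twigs are contained in $C(X,\epsilon)$. Each of them also has a neighbour in $X$, so it meets $X'$. Only finitely many twigs meet $X'$. Hence there is an infinite set $I'$ of large indices for which $M(C_i)$ is adjacent in $M$ to the same set $\Tcal$ of twigs. We may assume that the paths $P_{i,x}$ with $i\in I'$ avoid $X$, so $T_x\in\Tcal$ for $x\in S$.

Suppose that $S=\{x\}$, and take distinct $i,j\in I'$. The twigs in $\Tcal$ together with $M(C_j)$ span a connected graph. With this as the branch set of $x$, the graph $M(C_i)$ extends to the required model of $K_i$.

Now suppose that $S=\{x,y\}$, and let $i\in I'$. By Lemma~\ref{l:notwist}\ref{n:tripod} we have $\Tcal=\{T_x,T_y\}$. We claim that $M(C_i)$ is bounded. If not, it contains an $\epsilon$-ray $Q$ by Lemma~\ref{l:comb}. By symmetry we may assume that $A^-,A_x,A_y,A^+$ are consecutive on the spine of $\Fcal$ in this order. We can reroute $A_x$ through $T_x$ and $M(C_i)$ onto $Q$, keeping all other rays of $\Fcal$, and we can do the same with $A_y$. As $X$ is stable, both reroutings give transition functions from $\Fcal$ to $\Fcal\cup\{Q\}$. So both
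\[
(A^-,Q,A_y,A^+)\quad\text{and}\quad(A^-,A_x,Q,A^+)
\]
are in order in $\Fcal\cup\{Q\}$. Thus $Q$ lies between $A_x$ and $A_y$, and these two rays are not consecutive on the spine. But the flaps other than $K_i$ still make them adjacent. This contradiction proves the claim.

Take as the branch set of $x$ the hull in $T_x$ of the neighbours of $M(C_i)$ in $T_x$ and one vertex of $A_x-X$, and do likewise for $y$. By Lemma~\ref{l:hull} this extends $M(C_i)$ to a bounded model of $K_i$, as required.
\end{proof}

We can now cut a deep model down to a bounded one by removing available flaps. We keep finitely many rays to which these flaps can later be reattached.

\begin{lemma}\label{l:trim}
Let $M$ be a $d_0$-deep model of a part $K$. Then there are a set $\Pcal$ of available flaps of $K$, a bounded subgraph $M_0\subseteq M$ and a family $\Qcal$, possibly empty, with the following properties.
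\begin{enumerate}
\item The interiors of the flaps in $\Pcal$ are disjoint, and contain neither a root of $K$ nor a root of a flap in $\Pcal$.
\item $M_0$ is a model of the graph $K_0$ obtained from $K$ by deleting these interiors, and $M_0(v)\subseteq M(v)$ for all $v\in V(K_0)$.
\item Each ray of $\Qcal$ lies in some $M(v)$ with $v\in V(K_0)$, and meets $M_0$ precisely in its first vertex.
\item If a flap in $\Pcal$ has the single root $x$, then $\Qcal$ has a ray in $M(x)$. If it has the roots $x,y$, then $\Qcal$ has rays in $M(x)$ and $M(y)$ that are adjacent in $\RG_M(\Qcal)$.
\end{enumerate}
If $K$ has a root $r$, we can also require $M_0(r)$ to contain a given vertex of $M(r)$.
\end{lemma}

\begin{proof}
Let $S_1,S_2,\ldots$ be the finitely or countably many small critical sets of $K$. For a finite set $X_j$, let $\Pcal_j$ be the set of flaps at $S_j$ whose interior $C$ satisfies $M(C)\subseteq C(X_j,\epsilon)$. By Lemma~\ref{l:near}\ref{r:avail} we can choose $X_j$ so large that all flaps in $\Pcal_j$ are available. Enlarge it so that it meets the branch sets of the root of $K$ and of all vertices in $S_1\cup\dots\cup S_{j-1}$. Then the interiors of the flaps in $\Pcal_j$ avoid these vertices. If a further enlargement makes $\Pcal_j$ empty, carry it out. Thus each non-empty $\Pcal_j$ contains a sequence as in Lemma~\ref{l:near}.

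We claim that for some $t$ the edges $M(e)$, with $e$ in no flap of $\Pcal_1\cup\dots\cup\Pcal_t$, form a bounded subgraph. Otherwise we can choose such an edge $e_t$ for every $t$ so that the $M(e_t)$ converge to $\epsilon$. By Lemma~\ref{l:direction}, infinitely many flaps at some $S_j$ contain one of the $e_t$. The models of their interiors converge to $\epsilon$, so almost all of them lie in $\Pcal_j$. This contradicts the choice of $e_t$ for $t\geq j$.

Go through $j=1,\dots,t$, and discard $\Pcal_j$ if $S_j$ meets the interior $C$ of a flap in a retained $\Pcal_i$ with $i<j$. In that case the interiors of the flaps in $\Pcal_j$ avoid $S_i$ and have a neighbour in $C$, so they lie in $C$. Hence discarding does not change the set of edges covered by the flaps. Let $\Pcal$ be the union of the retained sets. Suppose that $C$ and $C'$ are interiors of flaps from retained sets $\Pcal_i$ and $\Pcal_j$ with $i\neq j$. Then $C$ avoids $S_j$ and $C'$ avoids $S_i$. If they met, each would contain the other, and so $S_i=S_j$. This proves (1).

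For each retained non-empty $\Pcal_j$ take the one or two rays given by Lemma~\ref{l:near}\ref{r:rays}. Two rays in a tree either share a tail or have disjoint tails. Keeping one ray from each class with a common tail and passing to tails, we obtain a family $\Qcal$. Two disjoint rays in a tree are not joined by infinitely many disjoint paths in it. So almost all of the paths $P_{i,x}$ avoid the other rays of $\Qcal$, which gives (4).

For $v\in V(K_0)$ let $M_0(v)$ be the hull of the following vertices of $M(v)$: the endvertices of the edges $M(e)$ with $e\in E(K_0)$, the first vertices of rays in $\Qcal$, and the prescribed vertex. This is non-empty, since an isolated vertex of $K_0$ is a root of a flap in $\Pcal$. By Lemma~\ref{l:hull} we obtain a bounded model $M_0$ of $K_0$. Each ray of $\Qcal$ has a last vertex in $M_0$. Add the segment up to this vertex to the branch set, and let the ray start there.
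\end{proof}

\section{Building infinitely many copies}\label{s:build}

We keep the assumptions of Section~\ref{s:available}. As in~\cite{I,III}, we build the copies of $G$ simultaneously, and keep rays along which the unfinished copies can be continued.

\begin{lemma}\label{l:build}
Suppose that every $C(X,\epsilon)$ contains arbitrarily many disjoint models of $G$, each containing an $\epsilon$-ray. Then $\aleph_0G\preceq\Gamma$.
\end{lemma}

\begin{proof}
At each stage we have started finitely many disjoint copies of $G$, and we have the following data.
\begin{itemize}
\item A set of available flaps in these copies, called \emph{pending}. Their interiors are disjoint and contain no root of a pending flap.
\item A bounded model $B$ of the graph obtained from these copies by deleting the interiors of the pending flaps.
\item An ordered tuple $(R_1,\dots,R_n)$ of rays, called \emph{strands}, each meeting $B$ precisely in its first vertex. The vertex whose branch set contains this first vertex \emph{owns} the strand.
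\end{itemize}
We require that the root of a pending flap with one root owns a strand, and that the roots of a pending flap with two roots own two consecutive strands $R_i,R_{i+1}$. Initially all these data are empty.

To \emph{advance} a strand is to add an initial segment of it to the branch set of its owner and to keep the remaining tail. Since $B$ is bounded, Lemma~\ref{l:ordered} lets us \emph{move} the strands onto any $n$-tuple that is in order in a family $\Fcal$. That is, we reroute them, without meeting $B$ again, so that they share tails with the rays of this tuple. After such a move we call a finite set $X$ \emph{large} if it is stable for $\Fcal$, the graph $C(X,\epsilon)$ misses $B$, and each strand meets $X$ in an initial segment from whose last vertex onwards it coincides with its ray in $\Fcal$. Large sets exist by Lemma~\ref{l:stable}.

We use three operations, all of which keep the tuple ordered.
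\begin{itemize}
\item We can \emph{delete} a strand.
\item We can \emph{insert} a strand at any position. Move the strands onto the appropriate $n$ among $n+1$ consecutive rays of a spine, and take the tail of the remaining ray after a large set. We add its first vertex to a branch set of our choice, which becomes temporarily disconnected.
\item We can \emph{join} two consecutive strands with the same owner. Move the strands onto consecutive rays of a spine, and take a large $X$. Then $C(X,\epsilon)$ contains a path between the two strands that avoids all others. Add it to the branch set, and advance both strands past it.
\end{itemize}
The construction has three kinds of steps.

\medskip\noindent\emph{Step 1: embedding a pending flap $K$ with two roots.}
Let its roots $x$ and $y$ own $R_i$ and $R_{i+1}$. Let $\Fcal,A_x,A_y$ witness that $K$ is $(n+4)$-available.

Suppose that $A_x$ immediately precedes $A_y$ on the spine. Move the strands onto consecutive rays of the spine so that $R_i$ goes to $A_x$ and $R_{i+1}$ to $A_y$. Take a large $X$ and a model of $K$ in $C(X,\epsilon)$ as in Definition~\ref{d:available}. This model is bounded, so we can add it to $B$ and advance the two strands past it.

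If instead $A_y$ immediately precedes $A_x$, insert two strands for $y$ directly after $R_{i+1}$ and join them. Then insert two strands for $x$ between these and join them. Starting at $R_i$, we now have six consecutive strands with owners
\[
x,\ y,\ y,\ x,\ x,\ y.
\]
Attach $K$ to the third and fourth, as in the previous paragraph. Join the second and third and delete both. Then join the first and fourth and delete both. The branch sets of $x$ and $y$ are connected again, and the last two strands take the places of $R_i$ and $R_{i+1}$.

In either case $K$ ceases to be pending, and the sequence of owners is unchanged.

\medskip\noindent\emph{Step 2: embedding a pending flap $K$ with one root $x$.}
By inserting and joining, replace a strand owned by $x$ with three consecutive such strands, and let $R$ be the middle one. Let $\Fcal$ and $A_x$ witness that $K$ is $(d_0+n+2)$-available. Move the strands onto consecutive rays of the spine so that $R$ goes to $A_x$. Take a large $X$ and a model $M\subseteq C(X,\epsilon)$ of $K$ as in Definition~\ref{d:available}.

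Let $\Qcal$ be any family of rays in $M$ and let $Q\in\Qcal$. We can follow $A_x$ to its first vertex in $M$ and continue inside $M$ onto $Q$. As $X$ is stable, the map that sends $A_x$ to $Q$ and fixes all other rays is a transition function from $\Fcal$ to $(\Fcal\setminus\{A_x\})\cup\Qcal$. Hence in the latter family every ray of $\Qcal$ is $d_0$-central and lies between the two former neighbours of $A_x$ on the spine, while the other rays of the old spine keep their order. In particular $M$ is $d_0$-deep.

Apply Lemma~\ref{l:trim} to $M$, prescribing the first vertex of $R$ in $M$, to obtain $\Pcal$, $M_0$ and $\Qcal$. Advance $R$ to this vertex, delete it, and add $M_0$ to $B$. Put the rays of $\Qcal$ in the place of $R$, in their order on the spine, and replace $K$ by $\Pcal$ among the pending flaps. The new tuple is ordered by the previous paragraph. Rays adjacent in $\RG_M(\Qcal)$ are adjacent in the ray graph of $(\Fcal\setminus\{A_x\})\cup\Qcal$, so they become consecutive strands. The requirements for the old pending flaps still hold, because of the two remaining strands of $x$ on either side of $\Qcal$.

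\medskip\noindent\emph{Step 3: starting a new copy of $G$.}
We must make sure that the rays of the new copy do not come between the old strands. For this we prepare two routes in advance, in the spirit of the transition boxes of~\cite{III}.

Take a family $\Fcal$ with consecutive rays $A_0,A_1,\dots,A_{2n}$ on its spine. Fix one way of moving the strands onto $(A_1,\dots,A_n)$ and one way of moving them onto $(A_{n+1},\dots,A_{2n})$, and let $X$ be large for both. By our hypothesis and Lemma~\ref{l:deep}, the graph $C(X,\epsilon)$ contains $2|\Fcal|+N+1$ disjoint $d_0$-deep models of $G$, each containing an $\epsilon$-ray. By Lemma~\ref{l:avoid} some rerouting $\Fcal'=(A'\colon A\in\Fcal)$ beyond $X$ avoids $N+1$ of them. Apply Lemma~\ref{l:trim} to each of these, and let $\Fcal^+$ be the union of $\Fcal'$ and the $N+1$ resulting families. For one of these models, $M$ say, with data $\Pcal,M_0,\Qcal$, all rays of $\Qcal$ lie on the spine of $\Fcal^+$.

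As $X$ is stable, $A\mapsto A'$ is a bijective transition function. So $A'_0,\dots,A'_{2n}$ are consecutive on the spine of $\Fcal'$, and they are in order in $\Fcal^+$. We claim that in one of the two blocks $A'_1,\dots,A'_n$ and $A'_{n+1},\dots,A'_{2n}$, no ray of $\Qcal$ lies between the first and the last ray.

Suppose that $Q\in\Qcal$ lies between $A'_i$ and $A'_{i+1}$, where $1\leq i<n$. These two rays are adjacent in $\RG(\Fcal')$, so by the pigeonhole principle they are joined in $\RG(\Fcal^+)$ by a path with no inner vertex in $\Fcal'$. This path is the segment of the spine from $A'_i$ to $A'_{i+1}$. Indeed, either the edges of that segment are bridges, or the only other route passes through $A'_{i-1}$. So the path passes through $Q$, and therefore $C(X,\epsilon)$ contains a path from $A'_i$ to $Q$ that avoids the other rays of $\Fcal'$. Through this path and the connected graph $M$ we can reroute $A'_i$ onto any $Q'\in\Qcal$. Together with the other rays of $\Fcal'$, this is a rerouting of $\Fcal$ beyond $X$. Since $X$ is stable, $Q'$ lies between $A'_{i-1}$ and $A'_{i+1}$ in $\Fcal^+$. So the second block has the claimed property.

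Move the strands along the prepared route for a block with this property, following $A'_j$ instead of $A_j$ after $X$. They then avoid $M$. Add $M_0$ to $B$ as a new copy, and declare the flaps in $\Pcal$ pending. Add the rays of $\Qcal$ to the strands, listing all strands in their order on the spine of $\Fcal^+$. If the spine is a cycle, we read it starting from $A'_0$. The old strands remain consecutive, and rays adjacent in $\RG_M(\Qcal)$ become consecutive strands.

\medskip
Only countably many flaps ever become pending. So we can schedule the steps in such a way that Step~3 occurs infinitely often and every pending flap is eventually treated. Branch sets only grow, and they remain disjoint and connected.

It remains to check that every vertex $v$ of every copy eventually receives a branch set. If $v$ lies in the interior of a pending flap with two roots, it receives one when that flap is treated. Suppose that it lies in the interior $C$ of a pending flap $K$ with one root $x$, and that after Step~2 it lies in the interior of a new pending flap with one root $x'$. As $K-x=C$ is connected, $\{x\}$ is not critical in $K$, so $x'\neq x$. Then $x'$ separates $v$ from $x$, and so it is closer to $v$ than $x$ is. This can happen only finitely often. Hence the union of the models $B$ is a model of $\aleph_0G$.
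\end{proof}

\section{From bad sequences to non-ubiquitous graphs}\label{s:converse}

\subsection{Antichains}

Write $Y^+$ for the graph obtained from $Y$ by adding a vertex adjacent to all others. We use two facts about this operation. First, $Y^+\preceq Y$ implies $K_{\aleph_0}\preceq Y$, by iterating the model. Second, $Y^+\preceq Z^+$ implies $Y\preceq Z$, as observed in~\cite{G}. Indeed, if the new vertex of $Z^+$ lies in the branch set of some $v\in V(Y)$, then we give $v$ the branch set of the new vertex of $Y^+$ instead.

\begin{lemma}\label{l:antichain}
Let $K_1,K_2,\ldots$ be a bad sequence of countable rooted graphs, each with at most two roots and without a $K_{\aleph_0}$-minor. Then there is an infinite $\preceq$-antichain of countable unrooted graphs, each of which has five vertices adjacent to all others. If the $K_i$ are rayless, or have bounded tree-width, then the same is true of the antichain.
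\end{lemma}

\begin{proof}
Passing to a subsequence and adding isolated roots, we may assume that each $K_i$ has exactly two roots. Let $V$ consist of $\aleph_0$ disjoint copies of each $K_i$, and let $U=\aleph_0V^+$. Neither graph has a $K_{\aleph_0}$-minor, so $V^+\not\preceq V$ and $U^+\not\preceq U$.

Form $Y_i$ from the disjoint union of $K_i$, a set $D_i$ of $i$ isolated vertices, six copies $U_1,\dots,U_6$ of $U$, and sets $Z_1,\dots,Z_6$ of new vertices with $|Z_a|=a$. Join $Z_a$ completely to $U_a$ for each $a$. Join $Z_1\cup Z_2$ completely to $K_i$, and $Z_3\cup Z_4$ completely to $D_i$. Finally join $Z_5$ to the first root of $K_i$, and $Z_6$ to the second. With $Z=Z_1\cup\dots\cup Z_6$ we have $Y_i-Z\preceq U$.

Let $H$ be a model of $Y_i$ in $Y_j$. We show that $i=j$. The models of almost all components of $U_a$ avoid $Z$. So if $H(z)$ avoided $Z$ for some $z\in Z_a$, we would have $U^+\preceq Y_j-Z\preceq U$. Hence each $H(z)$ with $z\in Z$ contains exactly one vertex $\pi(z)$ of $Z$, the map $\pi$ is a bijection, and all other branch sets avoid $Z$. Consequently, if $v\notin Z$ is adjacent to $z\in Z$, then $\pi(z)$ has a neighbour in the component of $Y_j-Z$ that contains $H(v)$.

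Since $V^+\not\preceq V$, the model of a component of $U_a$ lies in some $U_b$, and then $\pi(Z_a)\subseteq Z_b$. Comparing sizes for $a=6,5,\dots,1$ gives $\pi(Z_a)=Z_a$ for all $a$. It follows that $H(K_i)\subseteq K_j$ and $H(D_i)\subseteq D_j$. The latter gives $i\leq j$.

Let $r$ be the first root of $K_i$ and let $z\in Z_5$. There is a path from $H(r)$ to $\pi(z)$ whose inner vertices lie in $H(z)$. It can leave $K_j$ only from the first root of $K_j$. Adding its inner vertices to $H(r)$, we may assume that $H(r)$ contains this root. Doing the same with $Z_6$ shows that $K_i\preceq K_j$ as rooted graphs. Hence $i=j$.

So the $Y_i$ form an antichain, and they still do after we apply $Y\mapsto Y^+$ five times. The construction uses only disjoint unions and, a bounded number of times, the addition of a vertex to every component or to the whole graph. So it preserves raylessness and bounded tree-width.
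\end{proof}

\subsection{A planar host graph}

The idea of deriving non-ubiquity from an antichain is due to Andreae~\cite{A02}. For countable graphs there is the extra difficulty that the host must not have a $K_{\aleph_0}$-minor. Like Carmesin~\cite{C}, we attach non-planar graphs to a planar one.

\begin{lemma}\label{l:counter}
Suppose that there is an infinite $\preceq$-antichain of countable graphs, each with five vertices adjacent to all others. Then there is a countable $2$-connected graph $G$, all of whose ends are twisted, that is not $\preceq$-ubiquitous. If the graphs in the antichain are rayless, then so is $G$.
\end{lemma}

\begin{proof}
Choose distinct members $J^0_{i,j}$ and $J^1_{i,j}$ of the antichain for all $i\geq2$ and $1\leq j\leq t_i$, where $t_i=i^3+20i^2$. We call them \emph{gadgets}. They are $3$-connected and non-planar. In each gadget fix two adjacent vertices as \emph{terminals}.

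The \emph{leg} $L_{i,j}$ consists of $J^0_{i,j}$, $J^1_{i,j}$ and an edge between a terminal of each. Let $G$ consist of all legs and two further vertices $v_0,v_1$, where $v_a$ is adjacent to the remaining terminal of every $J^a_{i,j}$. Then $G$ is $2$-connected. Every ray of $G$ has a tail in a gadget, so every end is dominated by at least five vertices, and $G$ is rayless if the gadgets are.

\medskip\noindent\emph{The host graph.}
Divide the strip $[1,\infty)\times[0,1]$ into \emph{boxes} $B_k=[k,k+1]\times[0,1]$. For each $n\leq k$, draw in $B_k$ disjoint straight \emph{chords of layer $n$} from the lower to the upper side, one for each leg $L_{k+n,j}$. On the lower side the layers appear from left to right in the order $1,\dots,k$, and on the upper side in the order $k,\dots,1$. Thus any two chords of different layers in the same box cross. The leg $L_{i,j}$ has one chord in each layer $n\leq i/2$, and this chord lies in $B_{i-n}$. Around the endpoints of the chords take small disjoint closed half-discs in the strip, away from the vertical sides of the boxes.

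For each $n$ draw a simple polygonal curve $\gamma_n$ that starts on the upper side of $B_n$, to the left of its half-discs, and otherwise lies in the interior of the strip. It passes through $B_n,B_{n+1},\ldots$, crossing each side between two of these boxes once. In each box it runs alternately up and down along the chords of layer $n$, taking them from left to right. It visits each half-disc of layer $n$ once and avoids all other half-discs.

Replace $\gamma_n$ by $2n$ disjoint curves running closely parallel to it, the \emph{rails}, and pair them consecutively so that they bound $n$ narrow \emph{corridors}. The segment of the upper side between the starting points of the two rails of a corridor is its \emph{base}. In each corridor, and for each chord of layer $n$, draw a \emph{rung}. It starts on the first rail inside the lower half-disc of the chord, runs along the corridor, and ends on the second rail inside the upper half-disc. The rungs of one layer are disjoint.

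We take all these curves in general position, and regard the union of the rails, rungs and bases as a plane graph $\Pi$. Its vertices are the endpoints and crossings of the curves, their points on the semicircles bounding the half-discs and on the vertical sides of the boxes, and further subdividing points where convenient. Each base is a single edge. A semicircle of layer $n$ is crossed twice by each of $2n$ rails and once by each of $n$ rungs. Thus
\begin{equation}\label{eq:cap}
\text{each semicircle in $B_k$ contains at most $5k$ vertices of $\Pi$.}
\end{equation}
The left side of $B_k$ contains $k(k-1)$ vertices, so
\begin{equation}\label{eq:sides}
\text{the vertical sides of $B_1,\dots,B_{i-1}$ contain at most $i^3$ vertices of $\Pi$.}
\end{equation}

On each rung for $L_{i,j}$, mark an inner edge inside the lower half-disc by $J^0_{i,j}$, and an inner edge inside the upper half-disc by $J^1_{i,j}$. For each corridor of layer $n$ and each leg $L_{i,j}$ with $i<2n$, draw above the strip a path of length five from the start of the first rail to the start of the second. Mark its second edge by $J^0_{i,j}$ and its fourth by $J^1_{i,j}$. This extends $\Pi$ to a planar graph $\Pi'$. Obtain $\Gamma$ by gluing onto each marked edge a copy of its gadget, identifying the terminals with the endvertices of the edge. The added paths at a corridor, together with their gadgets, form its \emph{head}.

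The rails, rungs and head of a corridor, with their gadgets, contain a model of $G$ in which the two rails represent $v_0$ and $v_1$. The $n$ corridors of layer $n$ give disjoint models, so $nG\preceq\Gamma$ for all $n$.

\medskip\noindent\emph{Models of $G$ in $\Gamma$.}
Every model of a gadget $J$ in $\Gamma$ meets one of the glued copies of $J$. Indeed, the copies are glued on along edges, so if all branch sets met $\Pi'$ we would have $J\preceq\Pi'$, contrary to planarity. Hence some branch set lies in a glued copy of a gadget $J'$ and avoids its terminals. As $J$ is $3$-connected, all branch sets meet this copy. So $J\preceq J'$, and therefore $J=J'$.

Suppose for a contradiction that $H_1,H_2,\ldots$ are disjoint models of $G$ in $\Gamma$. Heads and gadgets are attached to $\Pi$ along edges. Hence the vertices of $\Pi$ in any connected subgraph of $\Gamma$ induce a connected subgraph of $\Pi$.

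A head contains only finitely many gadgets, so no $H_s$ lies inside a head. Thus if $H_s$ meets infinitely many heads, then it contains infinitely many vertices on the upper side of the strip. Two such models would yield disjoint paths in the strip whose endvertices alternate on its boundary, which is impossible. Discarding at most one model, we may assume that each $H_s$ meets only finitely many heads.

It follows that for each $s$, all sufficiently large $i$, and all $j$, there is a path $P^s_{i,j}$ in $\Pi$ with all its vertices in $H_s(L_{i,j})$ that starts at an edge marked $J^0_{i,j}$ and ends at an edge marked $J^1_{i,j}$. All these paths are disjoint. If $P^s_{i,j}$ lies in a box, then it joins the two half-discs of the chord of $L_{i,j}$ in that box. Say that $i$ \emph{occupies} $B_k$ if, for at least $20i$ values of $j$, some $P^s_{i,j}$ lies in $B_k$. This implies $k<i$.

\begin{claim}\label{c:one}
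No box is occupied by two different numbers.
\end{claim}

Suppose that $i\neq i'$ occupy $B_k$. Put $w=20k+1$, and choose for each of $i,i'$ a set of $w$ paths in $B_k$ with distinct values of $j$. Let $P$ belong to the first set and $P'$ to the second. Their chords lie in different layers, so they cross. Hence the union of $P$ with its two half-discs meets the union of $P'$ with its two half-discs. The paths are disjoint and so are the half-discs. So one of the two paths meets a half-disc of the other, and it then contains a vertex on the semicircle of that half-disc. There are $4w$ half-discs involved, and by~\eqref{eq:cap} each of them accounts for at most $5k$ pairs $(P,P')$. Thus $w^2\leq20kw$, contrary to the choice of $w$. This proves Claim~\ref{c:one}.

\begin{claim}\label{c:late}
For every $m\geq1$, every sufficiently large $i$ occupies a box $B_k$ with $k\leq i-m$.
\end{claim}

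Let $i$ be so large that $P^s_{i,j}$ is defined for all $s\leq m^2$. For each $j$, the edges marked $J^0_{i,j}$ on rungs of layers below $m$ have fewer than $m^2$ endvertices in total. So one of the paths $P^s_{i,j}$ starts in a layer $n\geq m$, that is, in a box $B_k$ with $k\leq i-m$. Choose one such path for each $j\leq t_i$. By~\eqref{eq:sides}, at most $i^3$ of them leave the box in which they start. The remaining paths number at least $20i^2$ and lie in fewer than $i$ boxes. This proves Claim~\ref{c:late}.

By Claim~\ref{c:late} there is an $a$ such that every $i\geq a$ occupies some box, and a $b$ such that every $i\geq b$ occupies a box $B_k$ with $k\leq i-a$. Then each of the $b+1$ numbers $a,a+1,\dots,a+b$ occupies one of $B_1,\dots,B_b$. This contradicts Claim~\ref{c:one}, and so $\aleph_0G\not\preceq\Gamma$.
\end{proof}

\section{Proofs of the main results}\label{s:main}

In the first two proofs, let $\Gamma$ satisfy $nG\preceq\Gamma$ for all $n$. Replacing $\Gamma$ by a union of lean models of the graphs $nG$, we may assume that it is countable. We may also assume that $K_{\aleph_0}\not\preceq\Gamma$, since $\aleph_0G$ is countable. By Proposition~\ref{p:basic}\ref{b:dom}, each end of $\Gamma$ then has only finitely many dominating vertices.

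\begin{proof}[Proof of Theorem~\ref{t:main}]
We first show that
\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.82\textwidth}{for each end $\epsilon$ of $\Gamma$ there is a finite bound on the number of disjoint lean models of components of $G$ that reach $\epsilon$.}
\end{equation}
It suffices to count models that contain no vertex dominating $\epsilon$. By Lemma~\ref{l:comb} each of them contains an $\epsilon$-ray, so we may assume that $\epsilon$ is thick. If there were no bound, then by Lemma~\ref{l:deep} one such model $M$ would be $1$-deep. As $M$ is lean and reaches $\epsilon$, Lemmas~\ref{l:hull} and~\ref{l:comb} give a sequence of edges $M(e_i)$ converging to $\epsilon$. By Lemma~\ref{l:direction}, $G$ has a small critical set, a contradiction. This proves~\eqref{eq:star}.

The components of $G$ form a finite union of countable directed sets. So there are finitely many sequences $G^s_1\preceq G^s_2\preceq\cdots$ of components, with repetitions allowed, such that every component is a minor of some $G^s_n$. For each $s$, apply Lemma~\ref{l:conc} with $F_n$ a set of $n$ disjoint lean models of $G^s_n$.

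In case~\ref{k:crit} of that lemma we obtain a sequence $(H^s_j)$ of models that lie in distinct components of $\Gamma-X_s$ for some finite set $X_s$. In case~\ref{k:end} we obtain an end $\epsilon_s$. By~\eqref{eq:star}, every $C(X,\epsilon_s)$ contains, for infinitely many $n$, a member of $F_n$ that does not reach $\epsilon_s$. So we can choose, one by one, disjoint models $H^s_j$ that converge to $\epsilon_s$. In both cases $H^s_j$ is a model of $G^s_{n_j}$, where $n_j$ tends to infinity.

From all the sequences remove those terms that meet some $X_s$ or reach some $\epsilon_s$. By~\eqref{eq:star} only finitely many terms are removed. Each remaining term meets only finitely many terms of each sequence, and each component of $G$ is a minor of infinitely many remaining terms. We can therefore embed the components of $\aleph_0G$ one after another into pairwise disjoint terms.

Finally, if only finitely many components of $G$ are infinite, then the components are well-quasi-ordered by the graph minor theorem, see~\cite{RS}.
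\end{proof}

Corollary~\ref{c:3conn} follows from Theorem~\ref{t:main} and Lemma~\ref{l:nonlinear}. In Corollary~\ref{c:apex}, the three vertices dominate every end and belong to every critical set, so Theorem~\ref{t:main} applies again.

\begin{proof}[Proof of Theorem~\ref{t:flaps}]
We may assume that $G$ is infinite. Apply Lemma~\ref{l:conc} with $F_n$ a set of $n$ disjoint models of $G$. In case~\ref{k:crit} we are done, so let $\epsilon$ be an end such that every $C(X,\epsilon)$ is rich. If every $C(X,\epsilon)$ contains a bounded model of $G$, then we can choose infinitely many disjoint models one by one.

Otherwise there is a finite set $X_0$ such that every model of $G$ in $C(X_0,\epsilon)$ reaches $\epsilon$. We may assume that $X_0$ contains all vertices dominating $\epsilon$, and we replace $\Gamma$ by $C(X_0,\epsilon)$. Now no vertex dominates $\epsilon$, and by Lemma~\ref{l:comb} every model of $G$ contains an $\epsilon$-ray. In particular $\epsilon$ is thick, and Lemma~\ref{l:build} gives $\aleph_0G\preceq\Gamma$.
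\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:flaps}]
Robertson and Seymour~\cite{RS} proved that finite graphs with vertex labels from a well-quasi-order are well-quasi-ordered by label-respecting minors. So the finite graphs with at most two roots are well-quasi-ordered. Thomas~\cite{T89} proved that the graphs of tree-width at most $\ell$, finite or infinite, are well-quasi-ordered for each $\ell$. By Lemma~\ref{l:antichain}, so are the countable graphs of tree-width at most $k$ with at most two roots. The union of two well-quasi-ordered sets is well-quasi-ordered, so Theorem~\ref{t:flaps} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equiv}]
Assume~\ref{e:wqo}, and let $G$ be as in~\ref{e:conn}. If $K_{\aleph_0}\preceq G$, then $\aleph_0G\preceq G$ and $G$ is $\preceq$-ubiquitous. Otherwise no flap of $G$ has a $K_{\aleph_0}$-minor. By Lemma~\ref{l:antichain} and~\ref{e:wqo}, the set of all flaps of $G$ is well-quasi-ordered, and Theorem~\ref{t:flaps} gives~\ref{e:conn}.

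Clearly~\ref{e:conn} implies~\ref{e:2conn}.

If~\ref{e:wqo} fails, take a bad sequence of countable graphs. No term after the first has a $K_{\aleph_0}$-minor. So Lemmas~\ref{l:antichain} and~\ref{l:counter} give a counterexample to~\ref{e:2conn}.

Flaps of rayless graphs are rayless, and both lemmas preserve raylessness. Hence the same argument proves the rayless version.
\end{proof}

\begin{remark}
Unlike Theorem~\ref{t:main}, Theorem~\ref{t:flaps} does not extend to graphs with two components. Let $I$ be the $1$-sum of $K_5$ and $K_{3,3}$. Carmesin~\cite{C} attaches finite graphs to the boundary of the half-grid to obtain a locally finite graph $\Gamma$ with infinitely many disjoint $I$-minors, but without infinitely many disjoint minors of the disjoint union of $I$ and a ray. Let $G$ be the disjoint union of $I$ and $K_{1,\aleph_0}$. This graph is rayless and its flaps are single edges. After the deletion of any finite set, the half-grid still contains infinitely many disjoint $K_{1,\aleph_0}$-minors, so $nG\preceq\Gamma$ for all $n$. But in a locally finite graph every model of $K_{1,\aleph_0}$ contains a ray, so $\aleph_0G\not\preceq\Gamma$.
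\end{remark}

\end{document}
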